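# A short classification of the finite $p$-groups whose subgroups of index $p^3$ are abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the $\mathcal A_3$-groups for every prime $p$. The proof computes the index of the subgroup generated by a non-commuting pair, which reduces the problem to linear algebra in dimension at most four. It needs neither the classification of $p$-groups with a minimal non-abelian subgroup of index $p$ nor a computer. It also corrects the list of Zhang, Zhao, Li and Shen.

**2020 MSC** 20D15

## 1 Introduction

Finite $p$-groups are too numerous to list, so one classifies those that satisfy a condition on their subgroups. Following Berkovich and Janko [2], a $p$-group is an *$\mathcal A_t$-group* if the largest index of a non-abelian subgroup is $p^{t-1}$. Rédei [11] determined the $\mathcal A_1$-groups. Several authors determined the $\mathcal A_2$-groups; see [2, 13]. The next case is Problem 1278 of [3].

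Zhang, Zhao, Li and Shen [14] answered it with a list of 223 types, and we know of no other proof. They select groups from five papers on $p$-groups with an $\mathcal A_1$-subgroup of index $p$, use further classifications for the remaining groups, and search the $2$-groups of order at most $2^8$ by computer. We prove the classification directly, in the following form.

**Main Theorem.** *Let $p$ be any prime. A finite $p$-group $G$ is an $\mathcal A_3$-group if and only if one of the following mutually exclusive statements holds.*

1. *$|G|=p^5$, and $G$ is not abelian, an $\mathcal A_1$-group or an $\mathcal A_2$-group.*
2. *$G$ is a metacyclic group from Lemma 2.3, of type (i) with $s+u=3$ or of type (ii) with $r+s+v+t'+u=4$.*
3. *$G=K\times C_p$, where $K$ is an $\mathcal A_2$-group of order at least $p^5$.*
4. *$G$ is one of the groups in Theorems 4.1, 4.2, 5.1, 5.2 and 6.1.*

*Different parameters in (2) and (4), and non-isomorphic $K$ in (3), give non-isomorphic groups.*

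The published lists of groups of order $p^5$ [5, 6] and of $\mathcal A_2$-groups [13] supply presentations for (1) and (3). Our proofs do not use those lists.

The list in [14] cannot be proved exactly as printed. It contains groups that are not $\mathcal A_3$-groups and omits some that are; Section 7 gives examples. We do not recompute the subgroup counts that [14] derives from its list.

Several ideas come from earlier work. Passing to $G/\Phi(G')G_3$ is due to Blackburn [4]. Recording power relations by a matrix, taken up to a change of generators, is the method of [1, 10]. The first reductions for $d(G)=4$ follow [14]. The logarithms in Section 4.2 imitate the Lazard correspondence. The saving comes from imposing the index condition *before* solving any isomorphism problem, and from not dividing cases by the types of the maximal subgroups.

## 2 Preliminaries

We write $[x,y]=x^{-1}y^{-1}xy$, $\Phi=\Phi(G)$ and $V=G/\Phi$. The lower central series is $G>G'>G_3>\cdots$, and $H^p$ is the subgroup generated by the $p$-th powers in $H$. Abelian normal subgroups are often written additively.

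The letter $\eta$ is a fixed non-square in $F_p$. The parameter $\nu$ runs over $\{1,\eta\}$, with $\nu=1$ if $p=2$. For odd $p$ put $F^+=\{0,1,\dots,\frac{p-1}2\}$. Put $\varepsilon_q=1$ if $p=q$ and $\varepsilon_q=0$ otherwise.

A *basis* of $G$ is a tuple that maps to a basis of $G/G'$. An element $x$ of order $p^k$ modulo $G'$ has *level* $k$ and *tail* $\hat x=x^{p^k}$. Elementary operations on a basis show that any given line or hyperplane of $V$ is spanned by part of some basis. In class at most $3$ we have

$$(xy)^n=x^ny^n[y,x]^{\binom n2}[y,x,x]^{\binom n3}[y,x,y]^{\binom n2+2\binom n3}.\tag{2.1}$$

**Lemma 2.1** ([11]). *A $p$-group $H$ is an $\mathcal A_1$-group if and only if $d(H)=2$ and $|H'|=p$. In that case $Z(H)=\Phi(H)$, and $H$ is metacyclic or is*
$$M_p(n,m,1)=\langle a,b\mid a^{p^n}=b^{p^m}=[a,b]^p=1,\ [a,b]\text{ central}\rangle,$$
*where $n+m\ge3$ if $p=2$.*

**Lemma 2.2** ([4]). *A $p$-group $G$ is metacyclic if and only if $G/\Phi(G')G_3$ is.*

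**Lemma 2.3** ([9, 12]). *A non-abelian metacyclic $p$-group, other than a $2$-group with a cyclic maximal subgroup, has exactly one of the following presentations, with non-negative parameters.*

(i) *$\langle a,b\mid a^{p^{r+s+u}}=1,\ b^{p^{r+s+t}}=a^{p^{r+s}},\ a^b=a^{1+p^r}\rangle$, where $r\ge1+\varepsilon_2$ and $u\le r$.*

(ii) *$\langle a,b\mid a^{2^{r+s+v+t'+u}}=1,\ b^{2^{r+s+t}}=a^{2^{r+s+v+t'}},\ a^b=a^{-1+2^{r+v}}\rangle$, where $r\ge2$, $t'\le r$, $u\le1$, $tt'=sv=tv=0$, and $u=0$ if $t'\ge r-1$.*

**Lemma 2.4** ([8], [7]). (i) *If $K'\le K^p$ ($K'\le K^4$ for $p=2$), then every element of $K^p$ is a $p$-th power.*

(ii) *If every conjugacy class of a $p$-group $G$ has size at most $p$, then $|G'|\le p$.*

**Lemma 2.5.** *Let $a,b$ be commuting automorphisms of an abelian group $R$, of orders dividing $p^n,p^m$, and let $c_0,\hat a,\hat b\in R$. The relations $[a,b]=c_0$, $a^{p^n}=\hat a$, $b^{p^m}=\hat b$ define an extension of $R$ of order $p^{n+m}|R|$ if and only if*
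$$[\hat a,a]=[\hat b,b]=0,\qquad[\hat a,b]=\sum_{i<p^n}a^ic_0,\qquad[\hat b,a]=-\sum_{i<p^m}b^ic_0 .$$

**Proof.** These are the conditions for adjoining $a$ and then $b$ by cyclic extensions. $\square$

Put $J_\nu=\begin{pmatrix}1&\nu\\0&1\end{pmatrix}$. Let $\mathcal M$ consist of $0$, $I$, $J_1$ and the companion matrices of
$$\xi^2,\qquad \xi^2-\nu\ \ (p\text{ odd}),\qquad \xi^2-\xi+\rho\ \ (4\rho\ne1).$$
These represent the $2\times2$ matrices over $F_p$ up to conjugacy and non-zero scalars. Let $\mathcal I$ be the set of members of $\mathcal M$ with no eigenvalue in $F_p$.

**Lemma 2.6.** *The orbits of invertible matrices under $P\mapsto(\det g)^{-1}g^{-1}Pg$ are represented by the invertible members of $\mathcal M$ together with, for odd $p$, the matrix $J_\eta$.*

**Proof.** Unless $P$ is a Jordan block, the determinant maps its centralizer onto $F_p^*$, so $P$ can be scaled freely. A Jordan block can be made unipotent. After that $\det g=1$, and the $SL_2$-classes are those of the $J_\nu$. $\square$

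## 3 Some general properties of $\mathcal A_3$-groups

Say that a non-commuting pair *passes* if it generates a subgroup of index at most $p^2$. Then $G\in\mathcal A_3$ if and only if every non-commuting pair passes and some pair has index exactly $p^2$. In particular, an $\mathcal A_3$-group has $|G|\ge p^5$ and $d(G)\le4$. In a group of order $p^5$ every non-commuting pair passes, which gives item (1) of the Main Theorem.

**Lemma 3.1.** (i) *A metacyclic $p$-group $G$ is an $\mathcal A_t$-group if and only if $|G'|=p^t$.*

(ii) *$K\times C_p\in\mathcal A_3$ if and only if $K\in\mathcal A_2$.*

**Proof.** These facts are well known. For (i), let $G=\langle a\rangle\langle b\rangle$ be non-abelian with $\langle a\rangle$ normal. Since $G/(G')^p\in\mathcal A_1$, each maximal subgroup $M$ has $M'\le(G')^p$. Equality holds for $M=\langle a^p,b\rangle$. Now use induction. For (ii), a non-abelian subgroup of $K\times C_p$ projects onto a non-abelian subgroup of $K$. $\square$

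A $2$-group with a cyclic maximal subgroup and $|G'|=8$ has order $2^5$. Hence Lemma 3.1 and the Krull–Remak–Schmidt theorem give items (2) and (3).

Call $G$ *reduced* if $|G|\ge p^6$, $G$ is not metacyclic, and $G$ has no central element of order $p$ outside $\Phi$. The last condition says that $C_p$ is not a direct factor. It remains to classify the reduced $\mathcal A_3$-groups, and **from now on $G$ is reduced**.

In each case we find the exact condition for all pairs to pass, and then take normal forms under changes of generators. This proves both directions of the theorem concerned.

## 4 $\mathcal A_3$-groups with $d(G)=2$

Put $W=\Phi(G')G_3$. Then $W\ne1$, and $G/W\cong M_p(n,m,1)$ by Lemmas 2.1 and 2.2. Let $a,b$ be a basis with levels $n,m$. Its tails lie in $W$, and $|G|=p^{n+m+1}|W|$.

We shall see that $\Phi$ is abelian. So a non-commuting pair either generates $G$ or generates a subgroup $H=\langle x,h\rangle$ with $x\notin\Phi$ and $h\in\Phi$.

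### 4.1 $W$ is central

Put $c=[a,b]$, $z=c^p$ and $\lambda x=[c,x]$. Let $\mathcal F$ be the set of elements $\beta_1z+\beta_2w$ such that $\xi^2+\beta_1\xi+\beta_2$ is the characteristic polynomial of a member of $\mathcal I$.

**Theorem 4.1.** *The reduced $\mathcal A_3$-groups with $d(G)=2$ and $W\le Z(G)$ are the following pairwise non-isomorphic groups. In each, $W$ is elementary abelian with the basis shown.*

| | $p$ | levels | basis of $W$ | relations | $(\hat a,\hat b)$ |
|---|---|---|---|---|---|
| (A1) | any | $n\ge m\ge2$ | $z$ | $\lambda=0$ | $(0,0)$, $(z,0)$; $(0,z)$ if $n>m$ |
| (A2) | any | $n\ge2=m$; also $n\ge3$, $m=1$ if $p=2$ | $w$ | $\lambda a=w$, $\lambda b=z=0$ | $(0,0)$, $(w,0)$, $(0,\nu w)$ |
| (A3) | any | $n\ge2=m$ | $z$ | $\lambda a=z$, $\lambda b=0$ | $(0,0)$, $(z,0)$, $(0,\beta z)$ with $\beta\ne0$ |
| (A4) | any | $n\ge3$, $m=2$ | $z,w$ | $\lambda a=w$, $\lambda b=0$ | $(z,\nu w)$, $(w,0)$, $(w,z)$; for odd $p$ also $(z+w,\beta w)$ with $\beta\ne-1$ and $(0,f)$ with $f\in\mathcal F$ |
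| (A5) | any | $n=m=2$ | $z,w$ | $\lambda a=w$, $\lambda b=0$ | $p$ odd: $(w,0)$, $(z+w,0)$, $(0,f)$, $(z,f)$ with $f\in\mathcal F$; $p=2$: $(w,z)$, $(z,w)$ |
| (A6) | odd | $n=2$, $m=1$ | $\lambda a,\lambda b$ | $z=0$ | $(\mu\lambda b,\nu\lambda a)$ with $\mu\in\{0,1,\eta\}$ |
| (A7) | any | $n=m=2$ | $\lambda a,\lambda b$ | $z=0$ | $(\lambda Pa,\lambda Pb)$ with $P\in\mathcal I$ |
| (A8) | odd | $n=m=2$ | $z,w$ | $\lambda a=z$, $\lambda b=w$ | $(\nu w,\beta_1z+\beta_2w)$, where $\beta_2\in F^+$ and $1-\beta_2\xi-(1+\beta_1)\nu\xi^2$ has no root in $F_p$ |
| (A9) | $2$ | $n=2$, $m\in\{1,2\}$ | $z,w$ | $\lambda a=w$, $\lambda b=z$ | $(w,w)$ |

*When $p=n=m=2$, replace $(z,0)$ by $(z,z)$ in (A1) and (A3).*

**Proof.** The group $W$ is generated by $z,\lambda a,\lambda b$, and $[c,x]^p=[z,x]=1$. Hence $[a^p,b^p]=z^p$. Since $\langle a^p,b^p\rangle$ has index at least $p^3$, we get $z^p=1$. So $W$ is elementary and $\Phi$ is abelian.

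If $[x,y]\equiv c\pmod W$, then $[x,y^p]=z+\varepsilon_2\lambda y$. By Lemma 2.5, a presentation is consistent exactly when
$$z+\varepsilon_2\lambda y=0\quad\text{for each }y\in\{a,b\}\text{ of level }1.\tag{4.1}$$

A change of basis with matrix $g$ on $V$ multiplies $z$ and $\lambda$ by $\det g$. Multiplying a basis element by an element of $G'$ does not change its tail. By (2.1), the map $x\mapsto x^{p^j}$ is multiplicative for $j\ge2$. The one exception is $(xy)^4=x^4y^4z$ for a generating pair when $p=2$.

*The test.* Let $x\notin\Phi$ and $p^k=|G:\langle x\rangle G'|$. For a suitable $y$ with $[x,y]\equiv c$,
$$\Phi/\langle x^p\rangle W=\langle c\rangle\times\langle y^p\rangle\cong C_p\times C_{p^{k-1}}.$$
We may take $h\equiv c^\gamma y^{p\delta}\pmod W$. Then
$$[h,x]=\gamma\lambda x-\delta(z+\varepsilon_2\lambda y).$$
Suppose this is non-zero.

- If $k=1$, the pair passes exactly when $|W:W\cap H|\le p$.
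- If $k\ge2$, then $|G:HW|\ge p^2$, with equality exactly when $k=2$ or $p\nmid\delta$. The pair passes exactly when equality holds and $W\le H$.

Taking $h=c$ shows that $\lambda x\ne0$ forces $k\le2$. If $x,y$ is a basis and $y$ has level $2$, the condition for passing is
$$W=\langle\hat x,\ \gamma z+\delta\hat y,\ [h,x]\rangle.\tag{4.2}$$

**Case 1.** $\lambda=0$.

Here $W=\langle z\rangle$, and $n,m\ge2$ by (4.1). A non-commuting pair has $p\nmid\delta$, so it has index $p^2$. If $n>m$, then $\hat a$ can only be scaled, and if it is non-zero it can be used to remove $\hat b$. If $n=m$, then $x\mapsto\hat x$ is a linear form on $V$, except that it is a non-degenerate quadratic form when $p=n=2$. This gives (A1).

**Case 2.** $\ker\lambda$ is a line.

Choose the basis with $\lambda b=0$, and put $w=\lambda a$. The test gives $m\le2$. Also $n\ge2$, since otherwise (4.1) gives $|G|\le p^5$. The changes of basis act by $z\mapsto stz$ and $w\mapsto s^2tw$, with $s,t\in F_p^*$, and by
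$$(\hat a,\hat b)\mapsto\begin{cases}(s\hat a,\ t\hat b+\rho\hat a)&\text{if }n>m,\\ (s\hat a+\kappa(\hat b+\varepsilon_2z),\ t\hat b)&\text{if }n=m,\end{cases}\tag{4.3}$$
where $\rho,\kappa$ are arbitrary.

*Subcase 2.1.* $|W|=p$. A non-commuting pair has $k\le m$ or $p\nmid\delta$, so it passes. If $m=2$, the pair $(a,c)$ has index $p^2$. If $m=1$, then $z=0$ and $n\ge3$. Index $p^2$ then requires $x\in\langle b\rangle\Phi$, and such an $x$ centralizes $\Phi$ unless $p=2$. Now (4.3) gives (A2) when $z=0$. When $z\ne0$, scale so that $w=z$; then $s=1$, and we get (A3).

*Subcase 2.2.* $z,w$ are independent. Then $m=2$ by (4.1). Define $P\in\operatorname{End}W$ by $Pw=z$ and $Pz=-\hat b$. For $x=ab^\kappa$ the vectors in (4.2) are $\hat x$, $Pv$ and $v$, where $v=\gamma w-\delta z$. So these pairs pass exactly when
$$\hat x\text{ lies on no eigenline of }P.\tag{4.4}$$
Here $\hat x=\hat a$ if $n\ge3$, and $\hat x=\hat a+\kappa(\hat b+\varepsilon_2z)$ if $n=2$. If $\hat b=\beta_1z+\beta_2w$, the characteristic polynomial of $P$ is $\xi^2+\beta_1\xi+\beta_2$.

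For $x\in b\Phi$ we have $h\equiv a^pc^\gamma$ up to a power, and we may assume $x\in bG'$. The condition is
$$\begin{aligned}W&=\langle\hat a,\ \hat b,\ z+\varepsilon_2w\rangle&&\text{if }n\ge3,\\ W&=\langle\hat a+\gamma z,\ \hat b,\ z+\varepsilon_2w\rangle\text{ for all }\gamma&&\text{if }n=2.\end{aligned}\tag{4.5}$$
For odd $p$ this follows from (4.4), because $\hat b\in\langle z\rangle$ makes $\langle z\rangle$ an eigenline.

Write $\hat a=\alpha_1z+\alpha_2w$. Scaling divides $(\alpha_1,\alpha_2,\beta_1,\beta_2)$ by $(t,st,s,s^2)$.

Let $n\ge3$. Scale $\hat a$ to $0$, $z$, $w$ or $z+w$, and reduce $\hat b$ modulo $\hat a$. Then (4.4) gives the entries of (A4). For $p=2$, (4.5) removes $(z+w,0)$ and $(0,z+w)$.

Let $n=2$ and $p$ be odd. If $P$ is irreducible, reduce $\hat a$ modulo $\hat b$ and scale it to $0$ or $z$. Otherwise (4.4), for all $\kappa$, puts $\hat b$ on every eigenline $\ell$. Then $z\in\ell$, since otherwise $z=Pw\in PW\le\ell$. So $\langle z\rangle$ is the only eigenline. This forces $\hat b=0$ and $\hat a\notin\langle z\rangle$.

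Let $n=p=2$. Then (4.5) says $\hat b\in\{z,w\}$. If $\hat b=z$, then (4.4) gives $\hat a=w$. If $\hat b=w$, it gives $\hat a\in\{z,w\}$, and (4.3) interchanges these two values. We have obtained (A5).

**Case 3.** $\lambda$ is injective.

Every $x$ has $k\le2$. By (4.1) and $|G|\ge p^6$, we may take $n=2\ge m$.

*Subcase 3.1.* $m=1$. Then $z=\varepsilon_2\lambda b$ and $|W|=p^2$. Only the elements $x=ba^{p\rho}$ need testing.

For odd $p$, (4.2) says that $\hat b+\rho\hat a\notin\langle\lambda b\rangle$ for all $\rho$. So $\hat a=\mu\lambda b$. After multiplying $a$ by a power of $b$, we have $\hat b=\beta\lambda a$ with $\beta\ne0$. Scaling divides $(\mu,\beta)$ by $(t^2,s^2)$. This gives (A6).

For $p=2$ put $w=\lambda a$. The two values of $\hat x$ are $\hat b$ and $\hat b+\hat a+z+w$. Taking $h=c$ shows that both lie outside $\langle z\rangle$, so $\hat a,\hat b\in\{w,w+z\}$. For $h=a^2c^\gamma$ the last two vectors in (4.2) are $\hat a+\gamma z$ and $w+z+\gamma z$. If $\hat a=w+z$, both equal $\hat b$ for one $\gamma$, and the pair fails. If $\hat a=w$, they span $W$. Replacing $b$ by $ba^2$ if necessary gives (A9) with $m=1$.

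*Subcase 3.2.* $m=2$ and $z=0$. The tail map is linear, say $\hat x=\lambda Px$. By (4.2) with $h=c$, the map $P$ has no eigenvalue, and then all pairs pass. Lemma 2.6 gives (A7).

*Subcase 3.3.* $m=2$, $z\ne0$ and $|W|=p^2$. There is a unique $a\in V$ with $\lambda a=z$. The pair $(a,c)$ gives $\hat a\notin\langle z\rangle$, and then every pair with $x=a$ passes. Choose $b$ so that $\hat a=\mu w$, where $w=\lambda b$, and write $\hat b=\beta_1z+\beta_2w$. Only the scaling of $b$ remains, and it divides $(\mu,\beta_2)$ by $(t^2,t)$.

Let $p$ be odd, and take $x=ba^\kappa$ and $y=a^{-1}$. The vectors in (4.2) are
$$\beta_1z+(\beta_2+\kappa\mu)w,\qquad\gamma z-\delta\mu w,\qquad(\gamma\kappa-\delta)z+\gamma w.$$
They span $W$ if $\gamma=0$. If $\gamma=1$, they fail to span exactly when $1+\delta\mu(\kappa-\delta)=0$ and $\beta_2+\kappa\mu=-\beta_1\delta\mu$. Eliminating $\kappa$ gives $1-\beta_2\delta-(1+\beta_1)\mu\delta^2=0$. This gives (A8).

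Let $p=2$. The remaining conditions are $W=\langle\hat x,\hat y,z+\lambda y\rangle$ for $y\in\{b,ab\}$ and $x\ne y$. The tail of $ab$ is $\hat b+z+w$. So $(x,y)=(ab,b)$ and $(a,ab)$ force $\hat b=w$, and the other conditions then hold. Interchanging $a$ and $b$ gives (A9) with $m=2$.

*Subcase 3.4.* $|W|=p^3$. By (4.2), the elements $\hat x,z,\lambda x$ are independent for every $x$.

For odd $p$ write $\lambda x=\widehat{Px}+\ell(x)z$, with $P$ and $\ell$ linear. For $\gamma=1$ the determinant of the vectors in (4.2) is, up to a non-zero factor,
$$\det(x,Px)-\delta\ell(x)+\delta^2.$$
This is a ternary quadratic form in $(x,\delta)$, so it has a non-trivial zero. Such a zero has $x\ne0$, and the corresponding pair fails.

For $p=2$ we have $\hat x\equiv\lambda Px\pmod{\langle z\rangle}$ with $P$ linear of order $3$. Taking $y=Px$ and $h=y^2$ excludes $\hat x=\lambda Px+z$. So the tail map is linear, contrary to $(ab)^4=a^4b^4z$. $\square$

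### 4.2 $W$ is not central

We shall see that $p$ is odd, $m=1$, $G'$ is abelian and $G$ has class $4$. On $G'$ put
$$X=\log a=(a-1)-\tfrac12(a-1)^2,\qquad Y=\log b,$$
so that $a$ acts as $1+X+\frac12X^2$, and likewise for $b$. Define $c$ by $[a,b]=c+\frac12(Xc+Yc)$, and put
$$u=Xc,\qquad w=Yc,\qquad v=Xu.$$

**Theorem 4.2.** *The reduced $\mathcal A_3$-groups with $d(G)=2$ and $W\not\le Z(G)$ are the following pairwise non-isomorphic groups. In all of them $p$ is odd, $m=1$, $W$ is elementary abelian, $v$ is central and $Yu=Xw=0$. A basis of $W$ is $u,v$ in (B1) and (B2), and $u,v,w$ otherwise.*

*In (B1)–(B5), $Yw=0$, $pc=-\beta v$, $\hat a=\mu w+\alpha v$ and $\hat b=\beta u+\beta'v$.*

- **(B1)** *$w=0$, $\mu=0$ and $n\ge2$. Here $\beta\in\{1,\eta\}$, or $\beta=0$ and $p\ge5$. Either $(\alpha,\beta')=(1,0)$ or $\alpha=0$. In the latter case $\beta'\in F^+$ if $\beta\ne0$, and $\beta'$ is $0$ or a representative of $F_p^*/(F_p^*)^3$ if $\beta=0$.*
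- **(B2)** *$w=v$, $\mu=\beta'=0$, $n=2$, $\beta\in\{1,\eta\}$ and $\alpha\in F_p$.*
- **(B3)** *$n=2$; $\beta,\mu\in\{1,\eta\}$; $\alpha,\beta'\in F^+$ with $\alpha\beta'=0$; and $\beta-\alpha\xi+\mu(\varepsilon_3-\beta)\xi^2$ has no root in $F_p$.*
- **(B4)** *$n=1$, $p\ge5$, $\alpha=\beta=0$, $\mu\in\{1,\eta\}$, and $\beta'$ is a representative of $F_p^*/(F_p^*)^3$.*
- **(B5)** *$n=1$, $p=3$, $\beta=\mu=1$ and $\alpha,\beta'\in\{0,1\}$.*
- **(B6)** *$n=1$, $Yw=-\nu v$, $\hat a=-\nu^{-1}w+\alpha v$ and $\hat b=-u+\beta v$. If $p\ge5$, then $pc=v$, and $(\alpha,\beta)$ is $(0,0)$ or one non-zero pair for each value that $\alpha^2-\nu^{-1}\beta^2$ takes on non-zero pairs. If $p=3$, then $3c=0$, $\nu=-1$, and $(\alpha,\beta)$ is $(0,0)$ or $(1,0)$.*

**Proof.** Take $n\ge m$. The subgroup $W$ has index at least $p^3$, so it is abelian. Suppose $x$ does not centralize $W$. Since $G/W$ has exponent $p^n$, we must have $m=1$, and $x$ has order $p^n$ modulo $W$. Moreover $\langle x\rangle W$ is an $\mathcal A_1$-group of index $p^2$. Hence $|[W,x]|=|W:C_W(x)|=p$. If $n\ge2$, then $b$ centralizes $W$.

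We claim that $[W,G]$ is central and elementary. This is clear if $a$ or $b$ centralizes $W$, or if $C_W(a)=C_W(b)$. Otherwise $[W,ab]$ contains both $[W,b]$ and $[W,a]^b$. Then $[W,a]=[W,b]$, and this subgroup is centralized by $a$ and $b$. The claim follows. By the three subgroup lemma $G'$ centralizes $W$, so $G'$ is abelian. Put $c_0=[a,b]$.

Suppose $p=2$. Then $n\ge2$, so $b$ centralizes $W$. As $[c_0,b,a]=[c_0,a,b]=1$, the element $[c_0,b]$ is central. So is $[a,b^2]=c_0^2[c_0,b]$, and hence so is $c_0^2$. Since $W$ is not central, $[c_0,a^2]=[c_0,a,a]\ne1$. Therefore $\Phi=\langle a^2,c_0\rangle$. As $\Phi/W$ has rank $2$, we get
$$W\le\Phi(\Phi)=\langle a^4,c_0^2,[c_0,a,a]\rangle\le C_G(a),$$
a contradiction. So $p$ is odd.

On $G'$ put $N_x=1+x+\dots+x^{p-1}$. We have $N_bc_0=[a,b^p]\in[W,G]$, and $N_b$ is $p$ times a unit on $G'/[W,G]$. So $z=pc_0=pc$ lies in $[W,G]$. It follows that $W=G_3$ is elementary, $z\in G_4=[W,G]$, and
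$$N_x=p+\varepsilon_3(x-1)^2.\tag{4.6}$$
Thus $x^p$ centralizes $G'$, and $\Phi=\langle a^p\rangle G'$ is abelian.

The map $S(x,y)=[c,x,y]$ is a non-zero symmetric bilinear map $V\times V\to G_4$. Its radical $\operatorname{rad}S$ consists of the elements centralizing $W$. If $x\notin\operatorname{rad}S$ and $h\in W\setminus C_W(x)$, the pair $(x,h)$ passes exactly when $W=\langle\hat x,h,[h,x]\rangle$. So $\dim W\le3$. If $\dim W/G_4=1$, then $S$ has rank one. In all cases, therefore, $|G_4|=p$, and these pairs pass exactly when
$$\dim W=2,\quad\text{or}\quad\hat x\notin G_4\text{ for all }x\notin\operatorname{rad}S.\tag{4.7}$$

The other pairs with $x\notin\operatorname{rad}S$ may be taken with $h\in G'\setminus W$. They pass if $|W:W\cap H|\le p$. This holds if $\dim W=2$, or if $S(x,x)\ne0$, or if $z\ne0$. One of these will hold in each case below.

We record the changes of basis. By the choice of $c$, replacing $(a,b)$ by $(a^s,b^t)$ replaces $c$ by $stc$ modulo $G_4$. Now let $g\in\gamma c+W$.

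- Replacing $b$ by $bg$ adds $-\gamma u$ to $c$ modulo $G_4$, and adds $\gamma N_bc$ to $\hat b$.
- Replacing $a$ by $ag$ adds $\gamma w$ to $c$ modulo $G_4$. It adds $\gamma N_ac$ to $\hat a$ if $n=1$, and fixes $\hat a$ otherwise.

In the relations below these effects cancel, so the parameters depend only on $aG'$ and $bG'$. The tails below are the general solutions of the conditions in Lemma 2.5, which also proves that the groups exist.

**Case 1.** $S$ has rank two.

Then $n=1$ and $\dim W=3$. For $[x,y]\equiv c\pmod W$, formula (4.6) gives $[\hat x,y]=z+\varepsilon_3S(x,x)$. By (4.7) this is non-zero for all $x\ne0$.

If $p\ge5$, this says $z\ne0$. The form $S/z$ does not depend on the basis, so we may take it to be $\operatorname{diag}(1,-\nu)$. If $p=3$, then $S(x,x)$ takes both non-zero values. So $z=0$ and $S$ is anisotropic. In both cases Lemma 2.5 gives the relations of (B6), with an arbitrary functional $\ell=(\alpha,\beta)\in V^*$.

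The changes of basis preserving these relations form a group $\Gamma$. It is the isometry group of $S$ if $p\ge5$, and the similitude group if $p=3$. In the expansion of $(a^ib^j)^p$, the terms other than $i\hat a+j\hat b$ do not involve $\ell$. So $\Gamma$ acts affinely on $\ell$, with linear part $\ell\mapsto\pm\ell\circ g$.

The central element $-1$ of $\Gamma$ sends $\ell$ to $-\ell$. Hence $0$ is fixed by $\Gamma$ and the action is linear. For $p\ge5$, Witt's theorem gives the stated orbits. For $p=3$, the group $\Gamma$ is transitive on non-zero vectors.

**Case 2.** $S$ has rank one.

Take $b$ in the radical. Then $w$ is central and $v\ne0$. Lemma 2.5 gives
$$\hat a=\mu w+\alpha v,\qquad\hat b=\beta u+\beta'v+\beta''w,\qquad z=-\beta v,$$
with $\beta=\varepsilon_3$ if $n=1$. If $\dim W=2$, write $w=\theta v$ and take $\mu=\beta''=0$; in this case $n\ge2$, since $|G|\ge p^6$. The changes of basis are generated by the following.

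(a) $(a,b)\mapsto(a^s,b^t)$ divides $(\alpha,\beta,\beta',\mu,\theta)$ by $(s^2t,\ s^2,\ s^3,\ t^2,\ s^2t^{-1})$.

(b) $a\mapsto b^\kappa a$ replaces $u$ by $u+\kappa w$ and fixes $v,w$. It fixes $\hat a$ if $n\ge2$.

(c) For $n\ge2$, $b\mapsto ba^{\rho p^{n-1}}$ adds $\rho\hat a$ to $\hat b$.

It remains to impose (4.7) and to test $x\in b\Phi$. For $h\equiv c^\gamma a^{p\delta}\pmod W$ we have
$$[h,x]=\gamma w+\delta(\varepsilon_3-\beta)v.$$

*Subcase 2.1.* $n=1$. By (2.1), the tail of $b^\kappa a$ is $(\mu+\kappa\beta''+\varepsilon_3\kappa^2)w$ modulo $G_4$. By (4.7) it is never zero. The pairs with $x\in b\Phi$ pass exactly when $\langle\hat b,z,w\rangle$ has dimension at least $2$.

For $p\ge5$ these conditions say $\beta''=0$ and $\mu\beta'\ne0$. Here (b) adds $\kappa\hat b$ to $\hat a$, so we can make $\alpha=0$. For $p=3$ the second condition is automatic. A unique $\kappa$ makes $\beta''=0$, and then $\mu=1$. Now (a) gives (B4) and (B5).

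*Subcase 2.2.* $n\ge2$. If $w=0$ and $\beta=\varepsilon_3$, there are no pairs to test. Suppose otherwise. We have $\Phi/W\cong C_{p^{n-1}}\times C_p$. So all pairs pass exactly when $W\le H$ for each of them, and $n=2$ in case $w\ne0$.

The group $W\cap H$ is generated by $\hat b$ and central elements, so we need $\beta\ne0$. If $\dim W=2$, this suffices, and (a)–(c) give (B1) and (B2).

If $\dim W=3$, then $n=2$, and $\mu\ne0$ by (4.7). We also need $[h,x]$, when non-zero, to be independent of
$$h^p=\delta\mu w+(\delta\alpha-\gamma\beta)v.$$
This is automatic for $\gamma=0$. For $\gamma=1$ it says $\beta-\alpha\delta+\mu(\varepsilon_3-\beta)\delta^2\ne0$. Moves (b) and (c) make $\beta''=0$, and also $\beta'=0$ if $\alpha\ne0$. Then (a) gives (B3). $\square$

## 5 $\mathcal A_3$-groups with $d(G)=3$

### 5.1 $\Phi(G)\le Z(G)$

Here $W=G'$ is central and elementary. Let $a,b,c$ be a basis with levels $(l,m,n)$, and put $Tu=[u,a]$. The commutators and the tails may be prescribed arbitrarily in $W$. The map $x\mapsto x^{p^j}$ is multiplicative, except that $(xy)^2=x^2y^2[x,y]$ when $p=2$.

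**Theorem 5.1.** *The reduced $\mathcal A_3$-groups with $d(G)=3$ and $\Phi\le Z(G)$ are the following pairwise non-isomorphic groups.*

*With $|W|=p$:*

- **(C1)** *$H\times C_{p^2}$, where $H\in\mathcal A_1$ and $|H|\ge p^4$.*
- **(C2)** *$\langle a,b,c\mid a^{p^l}=b^{p^m}=c^{p^3}=1,\ [a,b]=c^{p^2},\ c\text{ central}\rangle$, where $l\ge m\ge1$ and $l\ge2$.*

*With $[b,c]=0$ and $Tb,Tc$ a basis of $W$, the levels and the tails $(\hat a,\hat b,\hat c)$ are:*

- **(C3)** *$(l,1,1)$ with $l\ge2$: $(0,TPb,TPc)$ with $P\in\mathcal M\setminus\mathcal I$; $(Tb,0,0)$; $(Tb,0,Tc)$.*
- **(C4)** *$(l,2,2)$ with $l\ge1$: $(0,TPb,TPc)$ with $P\in\mathcal I$; $(Tb,Tc,0)$.*
- **(C5)** *$(l,2,1)$ with $l\ge1$: $(Tb,0,0)$, $(Tb,Tc,0)$, $(Tb,0,Tc)$, $(0,0,Tb)$, $(Tc,0,Tb)$, $(0,\nu Tc,Tb)$.*

*With $w_1=[b,c]$, $w_2=[c,a]$, $w_3=[a,b]$ a basis of $W$:*

- **(C6)** *$(2,2,1)$: $([Pa,c],[Pb,c],w_3)$ with $P\in\mathcal I$.*
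- **(C7)** *$(2,1,1)$: $(0,TPb,TPc)$ with $P\in\mathcal I$; $(w_1,TPb,TPc)$ with $P$ a representative from Lemma 2.6.*
- **(C8)** *$(1,1,1)$ with $p$ odd: $(s_1w_1+[a,k],\ s_2w_2+[b,k],\ s_3w_3+[c,k])$. Here $S=\operatorname{diag}(s_1,s_2,s_3)$ and $k\in V$ are one of:*
  - *$S=I$, with $k=0$ or one non-zero $k$ for each value of $S(k,k)$ in $F_p$;*
  - *$S=\operatorname{diag}(1,-\nu,0)$ or $\operatorname{diag}(1,0,0)$, with $k=a$;*
  - *$S=\operatorname{diag}(1,-\eta,0)$, with $k=\rho c$ and $\rho\in F^+$.*
- **(C9)** *$(1,1,1)$ with $p=2$: $(w_1,w_2,0)$, $(w_3,w_1+w_3,0)$, $(w_3,w_2+w_3,0)$, $(\tau,\tau,\tau)$, $(\sigma,\sigma,w_3)$, where $\tau=w_1+w_2$ and $\sigma=w_1+w_2+w_3$.*

**Proof.** **Case 1.** $|W|=p$.

Choose the basis with $c$ central. Every non-commuting pair generates $G$ together with $c$, and $\langle a,b\rangle$ has index $p^n$. So $G\in\mathcal A_3$ exactly when $n=2$. If $\hat c=0$, we have (C1).

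Let $\hat c\ne0$. If $a$ or $b$ has level greater than $2$ and a non-zero tail, a central power of it removes $\hat c$. Otherwise powers of $c$ remove $\hat a$ and $\hat b$, and we have (C2). In (C2) no central element outside $\Phi$ has order $p^2$, so it is not of type (C1).

**Case 2.** $|W|=p^2$.

The map $\Lambda^2V\to W$ has a one-dimensional kernel, so $G$ has a unique abelian maximal subgroup. We use only bases with $b,c$ in this subgroup and $m\ge n$. Let $U$ be the plane $\langle b,c\rangle$ of $V$. Then $T:U\to W$ is bijective. The pair $(a,c)$ gives $m\le2$.

A non-commuting pair generates a subgroup $H=\langle av,u\rangle$ with $u,v\in\langle b,c\rangle W$. We have $|G:HW|\le p^m$ and $|W:W\cap H|\le p$. Suppose $|G:HW|=p^m$. After multiplying $av$ by a power of $u$, the pair is the pair $(a,c)$ of another such basis, and then $W\cap H=\langle\hat a,\hat c,Tc\rangle$.

Call a basis *special* if $\hat a,\hat c\in\langle Tc\rangle$. We have shown that $G\in\mathcal A_3$ exactly when $m=1$ and some basis is special, or $m=2$ and no basis is special.

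*Subcase 2.1.* $m=n$. If $m=1$, then $l\ge2$. Define $P\in\operatorname{End}U$ and $e\in U$ by $TPu=u^{p^m}$ and $Te=\hat a$. A basis is special when $\langle c\rangle$ is an eigenline of $P$ containing $e$. Besides changing coordinates in $U$, a change of basis can do the following:

- scale $P$;
- if $l>m$, add to $P$ any map $U\to\langle e\rangle$;
- if $l\le m$, add to $e$ any element of $PU$.

If $e$ can be made $0$, take $P\in\mathcal M$. A special basis then exists exactly when $P\notin\mathcal I$.

If $l>m$ and $e\ne0$, take $b=e$. The normal forms of $(Pb,Pc)$ are $(0,0)$, $(0,c)$ and $(c,0)$. Only the first two admit a special basis.

If $l\le m$ and $e\notin PU$, then $m=2$, and $e+PU$ must avoid all eigenlines. So $P$ has rank one. The coset then meets every line except $PU$, so $\ker P=PU$. Take $b=e$ and $c=Pb$. We have obtained (C3) and (C4).

*Subcase 2.2.* $(m,n)=(2,1)$. The line $\langle Tc\rangle$ is canonical. A change of basis can rescale the generators, add a multiple of $Tc$ to $Tb$, and add multiples of tails as follows:

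- $\hat b$ to $\hat c$, for every $l$;
- $\hat a$ to $\hat c$ if $l\ge2$, and $\hat c+\varepsilon_2Tc$ to $\hat a$ if $l=1$;
- $\hat a$ to $\hat b$ if $l\ge3$, and $\hat b$ to $\hat a$ if $l\le2$.

So there is no special basis exactly when we can arrange that $\hat b\in\langle Tc\rangle$ and that just one of $\hat a,\hat c$ lies outside $\langle Tc\rangle$. Which one it is does not depend on the basis. Choose $b$ so that this tail is $Tb$.

The other two tails lie in $\langle Tc\rangle$, and if both are non-zero one of them removes the other. Scaling makes the remaining coefficient $0$ or $1$, with one exception. If $\hat c=Tb$ and $\hat b=\beta Tc$, then $\beta$ changes only by squares. This gives (C5).

**Case 3.** $|W|=p^3$.

Now $W=\Lambda^2V$. Take $l\ge m\ge n$. The pair $(b,c)$ gives $l\le2$.

Let $\pi:V\to W$ be linear. The determinant of $\pi x,\pi y,[x,y]$ is a ternary quadratic form in $[x,y]$, so it vanishes for some independent $x,y$. Taking $\pi x=x^{p^2}$ excludes the levels $(2,2,2)$.

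*Subcase 3.1.* Levels $(2,2,1)$. Put $\pi x=x^{p^2}$. A pair whose plane in $V$ contains $c$ may be taken as $(x,cy^p)$. It passes exactly when $\pi x$, $\hat c+\pi y$ and $[x,c]$ are independent.

This holds for all $x,y$ exactly when $\pi x=[Px,c]$ with $P$ irreducible on $V/\langle c\rangle$, and $\hat c\notin[V,c]$. All other pairs then generate maximal subgroups. We can make $\hat c=w_3$. After that, changes of basis act on $P$ as in Lemma 2.6. This gives (C6).

*Subcase 3.2.* Levels $(2,1,1)$. On $U=\langle b,c\rangle$ define $P$ by $u^p\equiv TPu\pmod{\langle w_1\rangle}$. The pairs $(ba^{pi},ca^{pj})$ all pass exactly when $P$ is invertible and $\hat a\in\langle w_1\rangle$.

Any other pair may be taken as $(au',u)$ with $u,u'\in\langle b,c\rangle W$. It passes when $\langle\hat a,u^p,[au',u]\rangle$ has dimension at least $2$. This always holds if $\hat a\ne0$. If $\hat a=0$, it holds for all $u,u'$ exactly when $P$ is irreducible.

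If $\hat a\ne0$, scale it to $w_1$, and remove the $w_1$-components of $\hat b,\hat c$ using $a^p$. Lemma 2.6 then applies to $P$. If $\hat a=0$, remove these components by replacing $a$ by some $au'$. Then $P$ is determined up to conjugacy and scalars. This gives (C7).

*Subcase 3.3.* Levels $(1,1,1)$ and $p$ odd. Identify $W$ with $V^*$ by $[x,y]=\det(x,y,\cdot)$. The linear map $x\mapsto x^p$ has a unique expression $x^p=S(x,\cdot)+[x,k]$ with $S$ symmetric and $k\in V$. A change of basis acts by $S\mapsto(\det g)^{-1}g^TSg$ and $k\mapsto g^{-1}k$.

A pair fails exactly when $x^p,y^p\in\langle[x,y]\rangle$. This means that its plane is totally isotropic for $S$ and contains $k$. Index $p^2$ occurs, by the determinant remark above. The form $S=0$ is excluded.

- If $S$ has rank $3$, we may take $S=I$. Its stabilizer is $SO(S)$, and Witt's theorem gives the orbits of $k$.
- If $S$ has rank $1$, or has rank $2$ and is hyperbolic, the condition is $S(k,k)\ne0$. There is one orbit in each case.
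- If $S$ has rank $2$ and is anisotropic, every $k$ is allowed. The vectors outside the radical form one orbit, and the stabilizer acts on the radical by $\pm1$.

This gives (C8).

*Subcase 3.4.* Levels $(1,1,1)$ and $p=2$. Put $q(x)=x^2$, so that $q(x+y)=q(x)+q(y)+[x,y]$. We must avoid $D_8$ and $Q_8$. So $q$ has at most one zero on $V\setminus\{0\}$, and it is not constant on the three non-zero vectors of any plane.

Suppose $q(c)=0$. Modulo $[V,c]$, the map $q$ is a non-degenerate binary quadratic form. If it is hyperbolic, choose $\hat a,\hat b\in[V,c]$. Multiplying $a,b$ by powers of $c$ then gives $(w_1,w_2,0)$.

If it is anisotropic, the same operation gives $\hat a=w_3$. Then $\hat b$ is $w_1+w_3$, $w_2+w_3$ or $\sigma$. Replacing $b$ by $ab$ interchanges the first and the third. The three groups found have $5$, $3$ and $4$ non-trivial squares respectively.

Suppose $q$ has no zero. If $q$ is injective, then $x^2,y^2,[x,y]$ are always independent and $G\in\mathcal A_2$. If a value is taken three times, it is taken on a basis. Up to permuting that basis, the only admissible value is $\tau$.

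Otherwise no value is taken more than twice. The seven values sum to zero, so exactly two values are repeated, say at $x,y$ and at $x',y'$. We have $q(x+y)=[x,y]$ and $q(x'+y')=[x',y']$, so $x+y\ne x'+y'$. Hence three of the four vectors lie in a plane, and we may assume $q(a)=q(b)$ and $q(c)=q(a+b)=w_3$. The five values
$$\hat a,\quad w_3,\quad\hat a+w_2+w_3,\quad\hat a+w_1+w_3,\quad w_1+w_2$$
are distinct and non-zero only for $\hat a=\sigma$. These last two groups have $4$ and $5$ non-trivial squares. Listing the values of $q$ shows that all five groups avoid $D_8$ and $Q_8$. This gives (C9). $\square$

### 5.2 $\Phi(G)\not\le Z(G)$

**Theorem 5.2.** *The reduced $\mathcal A_3$-groups with $d(G)=3$ and $\Phi\not\le Z(G)$ are the following pairwise non-isomorphic groups.*

*First, the groups $(\langle a\rangle\rtimes\langle b\rangle)\rtimes\langle x\rangle$, where $a,b,x$ have orders $p^r,p^s,p$, where $[a,b]=a^{p^{r-2}}$, and where $([a,x],[b,x])$ is as follows.*

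- **(D1)** *$(b^{p^{s-1}},1)$, with $r\ge3$ and $s\in\{2,3\}$. If $p=2$, then $r\ge4$ and $s=3$.*
- **(D2)** *For odd $p$ and $r=3$:*
  - *$(1,a^{p^2})$ with $s\ge2$;*
  - *$(1,a^{p^2}b^{p^{s-1}})$ with $s\ge4$;*
  - *$(b^p,a^{\nu p^2})$ with $s=2$;*
  - *$((Pa)^{p^2},(Pb)^{p^2})$ with $s=3$ and $P\in\mathcal I$.*

*Second, the following groups $\langle a,b,x\rangle$, where $k\ge1$ and $t=b^{p^k}$.*

- **(E1)** *$p$ is odd, $[a,b]=c$, $[c,b]=x^p=z$, and $a^p=c^p=z^p=t^p=[c,a]=[c,x]=1$, with $z$ central. The pair $([x,a],[x,b])$ is $(1,1)$ or $(1,t)$; or it is $(t,1)$ with $k=1$.*
- **(E2)** *$p=2$, $a^8=t^2=1$, $a^b=a^{-1}$ and $z=a^4$. The triple $(x^2,[x,a],[x,b])$ is one of:*
  - *$(1,1,z)$ with $k\ge1$, or $(1,1,zt)$ with $k\ge2$;*
  - *$(zt,1,t)$ or $(1,z,1)$ with $k=1$;*
  - *$(1,t,z)$ or $(1,zt,1)$ with $k=2$.*
- **(E3)** *$p=2$, $a^8=x^2=[x,b]=1$, $a^b=a^{-1}$ and $b^4=[x,a]=a^4$.*

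**Proof.** The subgroup $\Phi$ has index $p^3$, so it is abelian. Put $C=C_G(\Phi)$ and $Z_0=\Phi\cap Z(G)$. For $y\notin C$, the group $\langle y\rangle\Phi$ is a normal $\mathcal A_1$-subgroup of index $p^2$. So $[\Phi,y]$ is central of order $p$, and Lemma 2.1 gives
$$C_\Phi(y)=\langle y^p\rangle\Phi^p[\Phi,y],\qquad|\Phi:C_\Phi(y)|=p.\tag{5.1}$$
Therefore $\Phi^p[\Phi,G]\le Z_0$ and $C_\Phi(y)=\langle y^p\rangle Z_0$. In particular $G$ has class at most $3$, and $|\Phi:Z_0|$ is $p$ or $p^2$.

**Case 1.** $|\Phi:Z_0|=p^2$.

The maps $[\,\cdot\,,y]$ on $\Phi/Z_0$ form a linear space of maps of rank at most one, with no common kernel. So they have a common image of order $p$, and $G/C$ is dual to $\Phi/Z_0$. Write $C=\langle x\rangle\Phi$.

If $a,b$ are independent modulo $C$, then $a^p,b^p$ generate $\Phi/Z_0$. For $p=2$, the squares of $a,b,ab$ are the three non-trivial elements of $\Phi/Z_0$. So all such pairs commute modulo $Z_0$, and $G'\le Z_0$. For every $p$, then, $y\mapsto y^pZ_0$ is a homomorphism.

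With $c=[a,b]$, the element $z=[a^p,b]=c^p$ generates $[\Phi,G]$. Now (5.1) gives $Z_0=\Phi^p$, so $\Phi=\langle a^p,b^p\rangle$. Also $x^p$ lies in every $\langle y^p\rangle Z_0$, and hence in $\Phi^p$. So we may assume $x^p=1$.

The subgroup $K=\langle a,b\rangle$ is maximal, and $K'=\langle c\rangle$ has order $p^2$. By Lemma 2.4(i) we may choose $a,b$ of orders $p^r\ge p^s\ge p^2$ with $\Phi=\langle a^p\rangle\times\langle b^p\rangle$. Then $r\ge3$. If $p=2$, then $c\in\Phi^2$ and $r\ge4$.

Put $Dy=[y,x]\in\Omega_1(\Phi)$. Since $G$ is reduced, $D$ is non-trivial for every choice of $x$.

Pairs that are independent modulo $C$ generate maximal subgroups. A pair $(y,x^ih)$ with $h\in\Phi\setminus C_\Phi(y)$ passes, because $\Phi=\langle y^p,h\rangle$. For $h\in C_\Phi(y)$ the condition is the same as for $(y,x)$. So all pairs pass exactly when
$$|\Phi:\langle y^p,Dy\rangle|\le p\quad\text{whenever }y\in K\text{ and }Dy\ne1.\tag{5.2}$$
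Some element of order $p^r$ has $Dy\ne1$, so $s\le3$. Taking $y=b$ shows that $Db=1$ if $r>3$.

*Subcase 1.1.* $r=3$. Here $p$ is odd. Take $a$ to be a $p$-th root of $c$, and choose $b$ with $[a,b]=a^p$. Then $z=a^{p^2}$.

Let $s=3$. Then $Dy=(Py)^{p^2}$ for a non-zero linear map $P$ of $G/C$. This map is canonical up to a scalar, and so is the line $\langle a\rangle$. Condition (5.2) says that $P$ has no non-zero eigenvalue.

We may replace $(a,b)$ by $(a^i,ba^j)$. These $p(p-1)$ substitutions act freely, and hence transitively, on the $p(p-1)$ conjugates of an irreducible $P$. A nilpotent $P$ has kernel $\langle a\rangle$ or, after a substitution, kernel $\langle b\rangle$. This gives all the entries with $r=s=3$.

Let $s=2$. Since $x$ centralizes $c$, we have $[Da,b][a,Db]=1$. The first factor is trivial, so $Db=z^j$. Multiplying $x$ by a power of $b^p$ makes $Da\in\langle b^p\rangle$. Condition (5.2) always holds.

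Whether $Da$ is trivial, and whether $Db$ is, are invariants. If just one is non-trivial, scaling $x$ gives (D1) or the first entry of (D2). If both are non-trivial, take $Da=b^p$. The coset $bC$ is determined by the order of $b$ and its action on $K'$. The remaining changes replace $a$ by $a^i$ modulo $\langle b\rangle C$, and $x$ by $x^{1/i}$ modulo $\Phi$. They divide $j$ by $i^2$. This gives the third entry of (D2).

*Subcase 1.2.* $r>3$. We have $Db=1$ and $Da\notin\langle a\rangle$. For $s=3$ this is exactly (5.2). For $s=2$, (5.2) always holds, and $Da\in\langle a\rangle$ would make some $xb^{pj}$ central. For $p=2$ this excludes $s=2$, since $Da\in Z_0$.

Suppose $s=2$ or $c\in\Phi^p$. Replace $b$ by some $b^ia^{jp^{r-s}}$ so that $Da=b^{p^{s-1}}$. Now $c\in\langle a^{p^{r-2}},Da\rangle$. Replacing $b$ by some $bx^j$ puts $c$ in $\langle a\rangle$. Taking powers of $b$ and $x$ then gives (D1).

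Otherwise $s=3$ and $p$ is odd. Take $b$ to be a $p$-th root of $c$, and replace $a$ by a power so that $[b,a]=b^p$. Scaling $x$ and $b$ gives $Da=b^{p^2}$ or $Da=b^{p^2}a^{p^{r-1}}$. After renaming, these are the first two entries of (D2) with $s\ge4$. They differ from (D1) because $z\notin\Phi^{p^2}$. They differ from each other according to whether $DK=\langle z\rangle$.

In every entry, the prescribed action of $x$ is an automorphism of $K$ of order $p$ that fixes $\Phi$ pointwise. So the groups exist.

**Case 2.** $|\Phi:Z_0|=p$.

Now $y^p\in Z_0$ for all $y\notin C$, and $|Z_0|\ge p^2$. The group $G/Z_0$ has order $p^4$. It is generated by elements of order $p$ and has a non-trivial Frattini subgroup, so it is non-abelian.

Choose $x\notin\Phi$ central modulo $Z_0$, and a commutator $c\notin Z_0$. The Hall–Witt identity gives $x\in C$. For $y\notin C$, expanding $[y',y^p]=1$ shows that $[x,y]^p=1$ and $c^p=[c,y]^{\varepsilon_2}$. Hence (5.1) becomes
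$$Z_0=\langle y^p,[c,y]\rangle\qquad(y\notin C).\tag{5.3}$$
Comparing $(yx)^p$ with $y^p$ shows that $x^p\in Z_0$.

By (5.3), a pair passes if its commutator lies outside $Z_0$, or if one of its members lies in $\Phi$. The other pairs may be taken as $(x',y)$ with $x'\in x\Phi$. They pass exactly when
$$|\Phi:\langle x'^p,\ y^p,\ [x',y]\rangle|\le p\quad\text{whenever }[x',y]\ne1.\tag{5.4}$$
If $y^p\in Z_0$, this says that the three elements generate $Z_0$.

When $|G:C|=p$ we use the following notation. Let $C=\langle a,x\rangle\Phi$, $b\notin C$, $c=[a,b]$ and $z=[c,b]$. Let $p^k=|Z_0:\langle z\rangle|$ and $t=b^{p^k}$. The subgroup $N=\langle z,b^{p^2}\rangle$ has index $p$ in $Z_0$, and $y^p\notin N$ for all $y\notin C$.

*Subcase 2.1.* $p$ is odd. We first note that
$$x^p=1\quad\text{implies}\quad[x,y]\in\langle[c,y]\rangle\text{ for all }y\notin C.\tag{5.5}$$
Otherwise $Z_0$ is non-cyclic and some $[xc^\gamma,y]$ is a non-trivial element of $\langle y^p\rangle$, contrary to (5.4).

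Suppose $|G:C|=p^2$. Then $[c,G]=\Omega_1(Z_0)$ has order $p^2$. By (5.3) no non-trivial $[c,y]$ lies in $Z_0^p$, so $Z_0$ is elementary. Applying (5.3) to all the elements $yx^i$ gives $x^p\in\langle[c,y]\rangle$ for every $y\notin C$. So $x^p=1$. By (5.5) some $xc^\gamma$ is central, contrary to $G$ being reduced.

Thus $|G:C|=p$. The homomorphism $y\mapsto y^pN$ has kernel $C$. Using powers of $b^p$, we can make $a^p,x^p\in\langle z\rangle$.

If $x^p=1$, then (5.5) gives $[x,G]\le\langle z\rangle$, and (5.4) gives $[x,a]=1$. Again some $xc^\gamma$ is central. So $x^p=1$ cannot be arranged. In particular $Z_0$ is not cyclic, so $Z_0=\langle b^p\rangle\times\langle z\rangle$. We may now assume $x^p=z$ and $a^p=1$. Then (5.4) holds for all $y\notin C$.

If $[x,a]=1$, multiply $x$ by a power of $c$ so that $[x,b]\in\langle t\rangle$. Scaling $a$ and $x$ together gives $[x,b]=1$ or $t$.

If $[x,a]\ne1$, then (5.4) says that $k=1$ and $[x,a]\notin\langle z\rangle$. Multiply $b$ by a power of $a$ to get $[x,b]\in\langle z\rangle$. Next multiply $b$ by a power of $x$ to get $[x,a]\in\langle t\rangle$. Then multiply $x$ by a power of $c$ to get $[x,b]=1$. Scaling gives $[x,a]=t$.

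This is (E1). Each group exists as a cyclic extension of $C$ by $b$. The three types are distinguished by $|C'|$ and $|G'|$.

*Subcase 2.2.* $p=2$. Since $[c,y]=c^2$ for all $y\notin C$, we have $|G:C|=2$ and $c^2=z$. Expanding $(yx)^2$ gives $x^2\equiv[x,y]\pmod N$ for all $y\notin C$. Hence $[x,a]\in N$.

Put $\tau=b^{-2}(ba)^2=a^2c\in N$. Replacing $a$ by $ab^2$ multiplies $\tau$ by $b^4$, and replacing $a$ by $ax$ multiplies it by $x^2[x,ba]$. So we may assume $\tau\in\langle z\rangle$. Then $a^4=z$ and $a^b=a^{-1}\tau$.

Suppose $x^2\notin N$. Then $Z_0=\langle[x,b],z\rangle$ is a four-group, and $k=1$. For $y\notin C$, the elements $x^2,y^2,[x,y]$ all lie in $Z_0\setminus\langle z\rangle$. Replacing $x$ by $xc$ multiplies $x^2$ and $[x,y]$ by $z$. So (5.4) holds for these $y$ exactly when $x^2=[x,y]z$. This gives $[x,a]=1$, and we obtain $(zt,1,t)$.

Suppose $x^2\in N$. Using $c$ and $b^2$, we can make $x^2=1$. For $y\notin C$, condition (5.4) is automatic when $x'\in xcZ_0$. For $x'\in xZ_0$ it says that $[x,y]=1$ or $\langle y^2,[x,y]\rangle=Z_0$.

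For $y\in C$ there is a condition only if $[x,a]\ne1$. Since $\Phi/\langle a^2\rangle$ is cyclic of order $2^k$, it reads
$$k=1,\qquad\text{or}\qquad k=2\text{ and }[x,a]\notin\langle z\rangle.$$

If $Z_0$ is cyclic, the first condition is automatic. Replacing $x$ by $xct$ if necessary makes $[x,b]=1$. Since $G$ is reduced, $[x,a]=z$. So $k=1$, and we have (E3).

Now let $Z_0=\langle b^2\rangle\times\langle z\rangle$. The commutators $[x,y]$ lie in $\Omega_1(N)$. This group is $\langle z\rangle$ if $k=1$ and $\langle z,t\rangle$ if $k\ge2$. The first condition says that neither $[x,b]$ nor $[x,ba]$ equals $t$. Also $x$ is not central. Up to interchanging $b$ and $ba$, the solutions are the five triples of (E2) with $x^2=1$.

In every case $z\in\langle b^4\rangle$ or $x^2[x,ba]\in z\langle b^4\rangle$. So we can make $\tau=1$. The groups exist, because $x$ acts on $\langle a,b\rangle$ as a central automorphism of order $2$ fixing $x^2$. They are distinguished by $Z_0$, by $|G'|$ and by $C'=\langle[x,a]\rangle$. Here $z$ is canonical, and so is $t$ when $k\ge2$.

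Finally, in (E1)–(E3) no central element of $x\Phi$ has order $p$, so these groups are reduced. $\square$

## 6 $\mathcal A_3$-groups with $d(G)=4$

**Theorem 6.1.** *There is exactly one reduced $\mathcal A_3$-group with $d(G)=4$. It has order $2^6$, with $V=F_{16}$ and $\Phi=Z(G)=F_4$, and its squaring map is the norm $F_{16}\to F_4$.*

**Proof.** Each non-commuting pair generates an $\mathcal A_1$-subgroup of index $p^2$ whose Frattini subgroup is $\Phi$. By Lemma 2.1, $\Phi$ is central and
$$\Phi=\langle x^p,y^p,[x,y]\rangle\quad\text{whenever }[x,y]\ne1.\tag{6.1}$$

We first show that $Z(G)=\Phi$. Let $s\in Z(G)\setminus\Phi$. Applying (6.1) to all pairs $(xs^i,ys^j)$ shows that $s^p\in\Phi^p\langle[x,y]\rangle$ whenever $[x,y]\ne1$.

If $|G'|=p$, then $|Z(G):\Phi|=p^2$, so some such $s$ has $s^p\in\Phi^p$. If $|G'|>p$, then some $[x,G]$ has order at least $p^2$ by Lemma 2.4(ii). Intersecting over its non-trivial elements again gives $s^p\in\Phi^p$. In both cases $s\Phi$ contains a central element of order $p$, a contradiction.

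Suppose $A$ is an abelian maximal subgroup, and let $x\notin A$. Then $[A,x]\cong A/\Phi$ has rank $3$, so it equals $\Omega_1(\Phi)$ by (6.1). Also $x^p\ne1$. Hence some non-trivial $[u,x]$ lies in $\langle x^p\rangle$, and (6.1) gives $d(\Phi)\le2$. So $G$ has no abelian maximal subgroup.

If some basis element had level at least $2$, the other three would commute and would lie in an abelian maximal subgroup. So $\Phi=G'$ is elementary, of dimension $2$ or $3$.

Suppose the dimension is $3$. By (6.1), no element outside $\Phi$ has order $p$. Two different cosets $x\Phi,y\Phi$ have the same $p$-th power, since $p^4>p^3$. They commute by (6.1), so $(xy^{-1})^p=1$. This is a contradiction, so $\dim\Phi=2$.

**Case 1.** $p$ is odd.

The kernel $U$ of the linear map $x\mapsto x^p$ on $V$ is abelian by (6.1), so $\dim U=2$. For $u\in U$ define $T_u\in\operatorname{End}\Phi$ by $T_u(x^p)=[x,u]$. Then $T_u\ne0$ for $u\ne0$. By (6.1), $T_u$ has no non-zero eigenvalue in $F_p$.

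For $w\ne0$ the map $u\mapsto T_uw$ misses $w$, so it has a non-zero kernel. Take a basis $w_1,w_2$ of $\Phi$, and non-zero $u_i$ with $T_{u_i}w_i=0$. Both $T_{u_i}$ are nilpotent. So some linear combination of them interchanges $w_1$ and $w_2$, and has eigenvalue $1$. This is a contradiction.

**Case 2.** $p=2$.

Put $q(x)=x^2$. For each of the three non-zero functionals $\phi$ on $\Phi$, the quadratic form $\phi q$ has a non-zero polar form. Condition (6.1) says exactly that every plane on which some $\phi q$ vanishes is abelian. Let $N$ be the anisotropic binary form. There are five possibilities for $\phi q$, and three are excluded.

- For $x_1x_2+x_3x_4$, the singular planes force $[e_i,e_j]=0$ for $i\le2<j$, and $[e_1,e_2]=[e_3,e_4]$. Then $|G'|=2$.
- For $x_1x_2+x_3^2$, they force $e_4$ to be central.
- For $x_1x_2$, they give an abelian maximal subgroup.

So $\phi q$ is $N(x_1,x_2)$ or $N(x_1,x_2)+x_3x_4$. The sum $\sum_x(-1)^{\phi q(x)}$ is then $-8$ or $-4$ respectively. The number of zeros of $q$ is one quarter of $16$ plus the three sums, and it is at least $1$. Hence all three forms are non-degenerate, and $q$ vanishes only at $0$.

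Write two of the polar forms as $\beta(x,y)$ and $\beta(Jx,y)$. Both $J$ and $J+1$ are invertible. For $x\ne0$, the centralizer of $x$ is the plane $\langle x,Jx\rangle$, and it contains $J^2x$. So $J^2=J+1$. Thus $V=F_4^2$, and the commutator map is the determinant.

It follows that $q=Q+\ell$, where $Q$ is a non-degenerate $F_4$-quadratic form and $\ell$ is $F_4$-linear. Since $q$ has no non-trivial zero, exactly one of $Q,\ell$ vanishes on each of the five $F_4$-lines. The form $Q$ vanishes on at most two of them. So $\ell=0$, and $Q$ is the norm form.

Conversely, for the norm each $\phi q$ is non-degenerate and has no non-trivial zero plane, so (6.1) holds. $\square$

This completes the proof of the Main Theorem.

## 7 Comparison with the earlier list

The labels (M20), (N22) and so on refer to the October 2014 arXiv text of [14]. We do not claim that the following differences are the only ones.

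**Groups to be deleted.** The groups (M20), (M23) and (M38) have order $2^7$. In (M20) and (M38), $(b^2c)^2=1$ and $[a,b^2c]=a^4$. In (M23), $(b^2c)^2=[a,b^2c]=b^4c^2$. In each case $\langle a,b^2c\rangle$ is non-abelian of order $16$, and so has index $8$.

**Groups to be added.**

1. For odd $p$, our (D1) with $r=s=3$ is
$$\langle a,b,x\mid a^{p^3}=b^{p^3}=x^p=1,\ [a,b]=a^p,\ [a,x]=b^{p^2},\ [b,x]=1\rangle.$$
The only three-generator groups in [14] with the same order, Frattini subgroup and derived subgroup are those of type (N22). There the map $D$ has rank two, while here it has rank one.

2. Our (E2) with the triple $(1,zt,1)$ has order $2^7$, derived subgroup $C_4\times C_2$ and no abelian maximal subgroup. The only three-generator group in [14] with these properties is (N14), which has the triple $(1,t,z)$.

3. For $p\ge5$, the groups (A4) with tails $(z+w,\beta w)$, where $-\beta$ is a square other than $0$ and $1$, are missing from the corresponding types (M30)–(M36).
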